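\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\<{\langle}
\def\>{\rangle}
\def\pf{\medskip\noindent{\it Proof.}~}
\def\eop{\hfill$\Box$\medskip}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\tr{\operatorname{tr}}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\e{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}

\title{Almost laws for $PSL(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For each $\e>0$ there is a non-trivial word, not a proper power, all of whose
values in $PSL(2,\R)$ are trivial, hyperbolic, or rotations through an angle
less than $\e$. This is best possible, and answers a question of Gordeev,
Kunyavski\u{\i} and Plotkin. There is an analogue over every non-archimedean
local field of characteristic other than $2$.
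\end{abstract}

\section{Introduction}

A {\em word} is an element $W=W(x_1,\dots,x_d)$ of a free group. For any group
$G$, substitution defines a {\em word map} $G^d\to G$, and the elements of its
image are the {\em values} of $W$ in $G$. We call $W$ a {\em non-power} if it
is not of the form $U^r$ with $r\ge2$. In particular, a non-power is
non-trivial.

When $G$ is a compact Lie group, there are non-trivial words whose values all
lie in a prescribed neighbourhood of the identity \cite{Thom}. These are known
as {\em almost laws}. Gordeev, Kunyavski\u{\i} and Plotkin \cite[\S2.2]{GKP}
ask whether anything similar happens for non-compact groups. They single out
the following question as the most challenging one in that setting, and record
that it is open even for $PSL(2,\R)$.

\begin{quest}[Gordeev--Kunyavski\u{\i}--Plotkin]\label{Q}
Let $G$ be the identity component, modulo its centre, of a non-compact simple
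real algebraic group. Is there a non-power whose word map on $G$ fails to be
surjective?
\end{quest}

The earlier results closest to this question are as follows (see \cite{GKP}
for a survey).
\begin{itemize}
\item A non-trivial word map on a connected semisimple algebraic group is
dominant \cite{Borel}.
\item Given two non-trivial words, each element of $PSL(2,\R)$ is a value of
the first times a value of the second \cite{HLS}.
\item Every hyperbolic element of $PSL(2,\R)$ is a value of every non-trivial
word. If an involution is a value, then so is every elliptic element
\cite[\S2.2]{GKP}.
\item There are non-powers that are not surjective on the finite group
$PSL(2,q)$ for infinitely many $q$ \cite{JLO}.
\end{itemize}

Here we answer Question \ref{Q} affirmatively for $G=PSL(2,\R)$. Write
$[g,h]=ghg^{-1}h^{-1}$, and put
$$u=xyyxyxxy,\qquad v=yxxyxyyx,\qquad c=uv^{-1},\qquad d=v^{-1}u.$$
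We shall see that the non-power $[c,dcd^{-1}]$ has trace greater than $6/5$
whenever $x,y\in SL(2,\R)$. Its values in $PSL(2,\R)$ therefore include no
element of order $2$ or $3$.

In fact we determine exactly how small the image of a word can be. Every
non-trivial word takes as values the identity, the hyperbolic elements, and
all rotations through sufficiently small angles. Nothing more is forced: there
are non-powers which omit all parabolic elements, together with all rotations
through angles exceeding a given $\e>0$. We do not treat other non-compact
simple Lie groups.

The method has a parallel in Howie's work on generalised triangle groups
\cite[\S4]{Howie}. There a trace polynomial is shown to be a product of a few
known factors, and this factorisation is then played off against the
inequality $|\tr|\le2$ that holds on the real form $SU(2)$. We use two similar
ingredients, with the real form $SL(2,\R)$. The argument has three steps.
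First, we find some substitutions which carry a pair of matrices of equal trace
to another such pair, and whose trace polynomials split into simple factors.
Next, we compose them so that an inequality valid on $SL(2,\R)$ controls the
sign of each factor, except on a region where the product is very small.
Lastly, we use the inequality on $SU(2)$ to show that this exceptional region
can never be removed. No computer calculation is involved.

\medskip
The same substitutions work over a non-archimedean local field $K$ of
characteristic other than $2$, with absolute values taking the place of signs.
The conclusion there is stronger, in that it applies simultaneously to all the
words in a free subgroup of rank $2$.

The substitutions and the words are introduced in Section \ref{pairs}, and
their trace polynomials are analysed in Section \ref{tp}. Section \ref{real}
contains the main result and its converse, and Section \ref{local} deals with
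non-archimedean fields.

\section{Pairs of words}\label{pairs}

Let $F$ be the free group on $x,y$. We use the following {\em moves} on ordered
pairs of elements of a group:
\begin{itemize}
\item $\mu(a,b)=(ab,\,ba)$;
\item $\nu(a,b)=(ab^{-1},\,b^{-1}a)$;
\item $\eta(a,b)=(a,\,bab^{-1})$;
\item $\pi_n(a,b)=(a^n,\,b^n)$, where $n\ge1$.
\end{itemize}
Moves are composed from right to left, and they commute with homomorphisms.

None of the individual moves is new. The first is the Thue--Morse
substitution, whose effect on traces is familiar in spectral theory \cite{AP}.
The second, up to inverting the second entry of each pair, is the recursion
that Elkasapy \cite{Elk} used to construct short almost laws for compact
groups. The third is the iteration in the proof of J{\o}rgensen's inequality
\cite{Jor}.

\begin{lem}\label{free}
Suppose that $(a,b)$ is obtained from $(x,y)$ by a finite sequence of moves.
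Then $a,b$ freely generate a subgroup of $F$ of rank $2$, and $[a,b]$ is a
non-power.
\end{lem}

\pf
Two elements of a free group that do not commute form a basis of the subgroup
they generate. By induction, it is therefore enough to check that a single move
takes $(x,y)$ to a non-commuting pair $(a,b)$. In each case $ab$ and $ba$ are
distinct reduced words. The last assertion follows from Sch\"utzenberger's
theorem \cite{Sch} that a non-trivial commutator in a free group is not a
proper power.
\eop

The words $u,v$ of the Introduction satisfy $(u,v)=\mu^3(x,y)$. For $n\ge1$ put
$$c_n=u^nv^{-n},\qquad d_n=v^{-n}u^n,\qquad e_n=d_nc_nd_n^{-1},\qquad
f_n=e_nc_ne_n^{-1},$$
so that we have a sequence of moves
$$(x,y)\xrightarrow{\ \pi_n\mu^3\ }(u^n,v^n)\xrightarrow{\ \nu\ }(c_n,d_n)
\xrightarrow{\ \eta\ }(c_n,e_n)\xrightarrow{\ \eta\ }(c_n,f_n)
\xrightarrow{\ \nu^2\ }\big([c_n,f_n^{-1}],\,[c_n^{-1},f_n]\big).$$
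The words to be studied are
$$V_n=[c_n,e_n]=c_nf_n^{-1}\qquad\mbox{and}\qquad
W_n=\big[[c_n,f_n^{-1}],\,[c_n^{-1},f_n]\big].$$
Both are non-powers, by Lemma \ref{free}. The example in the Introduction is
$V_1$.

\section{Trace Polynomials}\label{tp}

Let $K$ be a field and $A,B\in SL(2,K)$. We need the following classical facts
(see for example \cite{Gold,Hor}).
\begin{itemize}
\item For each $W\in F$ there is a polynomial $\tau_W$ with integer
coefficients, depending only on $W$, such that
$\tr W(A,B)=\tau_W(\tr A,\tr B,\tr AB)$.
\item $\tr AB+\tr AB^{-1}=\tr A\,\tr B$.
\item $\tr[A,B]=(\tr A)^2+(\tr B)^2+(\tr AB)^2-\tr A\,\tr B\,\tr AB-2$.
\item If $K=\C$ and $\tr[A,B]=2$, then $A$ and $B$ have a common eigenvector.
\end{itemize}

Call the pair $(A,B)$ {\em balanced} if $\tr A=\tr B$. The {\em coordinates} of
a balanced pair are
$$(P,Q,R)=\big((\tr A)^2,\ 2-\tr AB,\ 2-\tr AB^{-1}\big).$$
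Each move takes balanced pairs to balanced pairs, and $\mu$ takes every pair to
a balanced pair. Define polynomials $s_n\in\Z[t]$ by $s_0=0$, $s_1=1$ and
$s_{n+1}=ts_n-s_{n-1}$. By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
A^n=s_n(t)A-s_{n-1}(t)I,\qquad\mbox{where }t=\tr A.
\end{equation}

\begin{lem}\label{moves}
Let $(A,B)$ be a balanced pair with coordinates $(P,Q,R)$. Then
$$P+Q+R=4\qquad\mbox{and}\qquad\tr[A,B]=2-QR.$$
With $s=s_n(\tr A)$, the images of $(A,B)$ under the four moves have the
following coordinates:
$$\begin{array}{ll}
\mu(A,B):&\big((2-Q)^2,\ PQ,\ QR\big),\\[2pt]
\nu(A,B):&\big((2-R)^2,\ PR,\ QR\big),\\[2pt]
\eta(A,B):&\big(P,\ 4-P-QR,\ QR\big),\\[2pt]
\pi_n(A,B):&\big((\tr A^n)^2,\ s^2Q,\ s^2R\big).
\end{array}$$
\end{lem}

\pf
The identity $\tr AB+\tr AB^{-1}=P$ says that $P+Q+R=4$. Hence
$$\tr[A,B]-2=2P+(2-Q)^2-P(2-Q)-4=Q(P+Q-4)=-QR.$$
If $(A',B')$ is either $\mu(A,B)$ or $\eta(A,B)$, then $A'B'^{-1}=[A,B]$, so
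its third coordinate is $QR$. Its first coordinate is clear, and the second is
determined by the fact that the three sum to $4$. The formula for $\nu$
follows, since $\nu(A,B)=\mu(A,B^{-1})$ and $(A,B^{-1})$ has coordinates
$(P,R,Q)$.

For $\pi_n$, note that $Q=\det(A-B^{-1})$ and $R=\det(A-B)$. The matrices
$A,B,B^{-1}$ have the same trace, so (\ref{CH}) gives
$A^n-B^{\pm n}=s(A-B^{\pm1})$. Now take determinants.
\eop

For the rest of this section $K=\R$. The next lemma is the inequality that
separates $SL(2,\R)$ from $SU(2)$.

\begin{lem}\label{sign}
If $(P,Q,R)$ are the coordinates of a balanced pair $(A,B)$ in $SL(2,\R)$, then
$P\ge0$, and $Q,R$ are not both positive.
\end{lem}

\pf
Being the square of a real number, $P$ is non-negative. Suppose that $Q,R>0$.
Then $P<4$, so after conjugation we may assume that $A$ is the rotation matrix
of some angle $\phi$. Direct multiplication gives
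$$\tr[A,B]=2\cos^2\phi+(b_{11}^2+b_{12}^2+b_{21}^2+b_{22}^2)\sin^2\phi,$$
where $B=(b_{ij})$. The sum of squares is at least $2\det B=2$. Thus
$2-QR=\tr[A,B]\ge2$, a contradiction.
\eop

\begin{lem}\label{thin}
Let $X,Y\in SL(2,\R)$, and let $(P,Q,R)$ be the coordinates of
$\pi_n\mu^3(X,Y)$.
\begin{enumerate}
\item If $Q<0$, then $P>4$.
\item If $Q<0$ and $R<0$, then $16n^2|R|<Q^2$.
\end{enumerate}
\end{lem}

\pf
For $i=1,2,3$ let $(P_i,Q_i,R_i)$ be the coordinates of $\mu^i(X,Y)$. Let $t$
be the common trace of the entries of $\mu^3(X,Y)$, and put $s=s_n(t)$. By
Lemma \ref{moves},
$$P_{i+1}=(2-Q_i)^2,\qquad Q_{i+1}=P_iQ_i,\qquad R_{i+1}=Q_iR_i\qquad(i=1,2),$$
and $Q=s^2Q_3$, $R=s^2R_3$.

Suppose that $Q<0$. Since $P_1,P_2\ge0$, all of $Q_1,Q_2,Q_3$ are negative.
Hence $P_2>4$ and $t^2=P_3>4$. Write $t=\pm(\l+\l^{-1})$ with $\l>1$. Then
$P=(\l^n+\l^{-n})^2>4$, which proves the first statement. We also have
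$$|s|=\l^{n-1}+\l^{n-3}+\cdots+\l^{1-n}\ge n.$$

Suppose in addition that $R<0$. As $R=s^2Q_2Q_1R_1$, we have $R_1<0$. Therefore
$P_1=4+|Q_1|+|R_1|>|R_1|$, and multiplying by $|Q_1|$ gives $|Q_2|>|R_2|$. It
follows that
$$|R_3|=|Q_2R_2|<Q_2^2=\frac{Q_3^2}{P_2^2}<\frac{Q_3^2}{16}.$$
Multiplying by $16s^4$, we obtain $16s^2|R|<Q^2$, and the second statement
follows.
\eop

\begin{thm}\label{V}
Let $n\ge1$, $\delta_n=(4n)^{-2/3}$ and $X,Y\in SL(2,\R)$. Put
$\b=(\tr c_n(X,Y))^2-4$. If $\tr V_n(X,Y)<2$, then
$$0<\b<\delta_n(4+\delta_n)\qquad\mbox{and}\qquad
2-\tr V_n(X,Y)\le\frac{\b^2}{4}.$$
In particular, $\tr V_n(X,Y)>6/5$ for all $n\ge1$ and all $X,Y\in SL(2,\R)$.
\end{thm}

\pf
Evaluate all words at $(X,Y)$, and let $(P,Q,R)$ be the coordinates of
$(u^n,v^n)$. By Lemma \ref{moves}, the pair $(c_n,d_n)$ has coordinates
$((2-R)^2,PR,QR)$. In particular $\b=R(R-4)$. If we put $\g=-PQR^2$, then the
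same lemma shows that $(c_n,e_n)$ has coordinates $(4+\b,\ \g-\b,\ -\g)$, and
that
\begin{equation}\label{trV}
2-\tr V_n=\g(\b-\g)\le\frac{\b^2}{4}.
\end{equation}

Assume that $\tr V_n<2$. Then $\g-\b$ and $-\g$ are non-zero and have the same
sign. By Lemma \ref{sign} they are both negative, that is, $0<\g<\b$. From
$\g>0$ we obtain $R\ne0$ and $Q<0$, so $P>4$ by Lemma \ref{thin}. The
inequality $\g<\b$ now reads
\begin{equation}\label{ineq}
P\,|Q|\,R^2<R(R-4).
\end{equation}

If $R>0$, then (\ref{ineq}) implies that $R>4$, and also that
$$P\,|Q|\,R<R-4=|Q|-P<|Q|.$$
This is impossible, since $PR>16$.

Hence $R<0$, and (\ref{ineq}) gives
$$P\,|QR|<4+|R|<4+|Q|+|R|=P.$$
Thus $|QR|<1$. By the second part of Lemma \ref{thin},
$$16n^2|R|^3<Q^2R^2<1,$$
which says that $|R|<\delta_n$. Consequently
$\b=|R|(4+|R|)<\delta_n(4+\delta_n)$, as required.

For the last statement, note that $\delta_n\le16^{-1/3}<2/5$. So if
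$\tr V_n<2$, then $0<\b<44/25$ and $\b^2/4<4/5$.
\eop

Theorem \ref{V} already answers Question \ref{Q} for $PSL(2,\R)$. Since the
bound holds under every real embedding, it also has an arithmetic consequence.

\begin{cor}
If $K$ is a totally real number field, then no value of $V_1$ in $PSL(2,K)$ is
a non-trivial element of finite order.
\end{cor}

\pf
Such an element would lift to a value of $V_1$ in $SL(2,K)$ of trace
$\zeta+\zeta^{-1}$, where $\zeta$ is a primitive $N$-th root of unity and
$N\ge3$. By Theorem \ref{V}, every Galois conjugate of $\zeta+\zeta^{-1}$
exceeds $6/5$. But there are at least two primitive $N$-th roots of unity, and
their sum is $0$ or $\pm1$. So the mean of these conjugates is at most $1$, a
contradiction.
\eop

\section{The main result}\label{real}

A non-trivial element of $PSL(2,\R)$ is {\em elliptic}, {\em parabolic} or
{\em hyperbolic} according as the absolute value of its trace is less than,
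equal to or greater than $2$. An elliptic element of trace $\pm2\cos(\theta/2)$,
with $0<\theta\le\pi$, is a rotation of the hyperbolic plane through the
{\em angle} $\theta$.

\begin{thm}\label{main}
Let $n\ge3$ and $X,Y\in SL(2,\R)$. Then
$$\tr W_n(X,Y)>2-\frac{62}{n^4},$$
and $\tr W_n(X,Y)=2$ only if $W_n(X,Y)=I$. Hence, given $\e>0$, if $n$ is large
enough then each value of the non-power $W_n$ in $PSL(2,\R)$ is trivial,
hyperbolic, or elliptic of angle less than $\e$.
\end{thm}

\pf
Evaluate all words at $(X,Y)$. Let $(A,B)=(c_n,f_n)$, and now let $(P,Q,R)$
denote the coordinates of this balanced pair. With $\b$ as in Theorem \ref{V},
we have
$$P=4+\b,\qquad R=2-\tr V_n,\qquad Q=-\b-R.$$
By Lemma \ref{moves}, $\nu^2(A,B)$ has coordinates
$\big((2-QR)^2,\ (2-R)^2QR,\ PQR^2\big)$. Since $W_n$ is the commutator of this
pair,
\begin{equation}\label{trW}
2-\tr W_n=P\,Q^2\,(2-R)^2R^3.
\end{equation}

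Suppose that $\tr W_n<2$. As $P\ge0$, equation (\ref{trW}) forces $R>0$, so
Theorem \ref{V} applies. For $n\ge3$ we have $\delta_n\le144^{-1/3}<1/5$, and
therefore
$$0<\b<5\delta_n<1,\qquad 0<R\le\b^2/4<1/4.$$
Thus $P<5$, $Q^2<2$ and $(2-R)^2<4$, and so
$$2-\tr W_n<40R^3<\b^6<\frac{5^6}{(4n)^4}<\frac{62}{n^4}.$$

Next suppose that $\tr W_n=2$. One of the factors in (\ref{trW}) vanishes, and
there are three cases.
\begin{enumerate}
\item If $QR=0$, then $\tr[A,B]=2$. So $A$ and $B$ have a common eigenvector
over $\C$, and they generate a metabelian group. Hence
$W_n=[[A,B^{-1}],[A^{-1},B]]=I$.
\item If $P=0$, then $A^{-1}=-A$ and $B^{-1}=-B$. Hence
$[A,B^{-1}]=[A^{-1},B]$, and $W_n=I$.
\item If $R=2$, then $C=AB^{-1}$ and $D=B^{-1}A$ have trace $0$, so
$C^2=D^2=-I$. The entries $CD^{-1}$ and $D^{-1}C$ of $\nu^2(A,B)$ are then
mutually inverse, and again $W_n=I$.
\end{enumerate}

Since $62/n^4<1$, the trace of $W_n$ is always greater than $1$. So $W_n$ has
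no parabolic value in $PSL(2,\R)$, and the angle $\theta$ of any elliptic value
satisfies $\cos(\theta/2)>1-31/n^4$. This gives the last statement.
\eop

We now show that the elliptic values in Theorem \ref{main} cannot be avoided.
The statement about hyperbolic elements in the next theorem is from
\cite[\S2.2]{GKP}; we include its short proof because part of it is needed for
the rest.

\begin{thm}\label{converse}
Let $W$ be a non-trivial word in any number of variables. Then there is a
number $\theta>0$ such that the values of $W$ in $PSL(2,\R)$ include the
identity, all hyperbolic elements, and all elliptic elements of angle less than
$\theta$.
\end{thm}

\pf
Any free group of finite rank embeds in $F$, and replacing $W$ by its image
under an embedding creates no new values. So assume that $W\in F$. Every
element of $PSL(2,\R)$ lies in a one-parameter subgroup, so non-zero powers of
$x$ and of $y$ are surjective. After conjugation, we may therefore assume that
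$$W=x^{p(1)}y^{q(1)}\cdots x^{p(k)}y^{q(k)},$$
with $k\ge1$ and all exponents non-zero. Non-central elements of $SL(2,\R)$
with equal trace are conjugate under $GL(2,\R)$, and the set of values of $W$
is invariant under such conjugation. Thus we need only consider traces.

At the pair
$\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$
the trace of $W$ is a polynomial in $z$ of degree $k$, with leading coefficient
$\prod p(i)q(i)$ and constant term $2$. Its absolute value takes every value
greater than $2$ as $z$ runs through $\R$. This accounts for the hyperbolic
elements.

Since $SL(2,\R)^2$ is connected and $\tr W(I,I)=2$, it remains to find one pair
in $SL(2,\R)$ at which $\tr W<2$. For $\l,\kappa\in\C^*$ and
$M=(m_{ij})\in SL(2,\C)$, put
$$X=\begin{pmatrix}\l&0\\0&\l^{-1}\end{pmatrix},\qquad
Y=M\begin{pmatrix}\kappa&0\\0&\kappa^{-1}\end{pmatrix}M^{-1},\qquad
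t=m_{12}m_{21}.$$
Then
$$\tr XY=\l\kappa+(\l\kappa)^{-1}+t(\l-\l^{-1})(\kappa-\kappa^{-1}),$$
so $\tr W(X,Y)-2$ is given by an element of $\Z[\l^{\pm1},\kappa^{\pm1},t]$.
This element is non-zero, because the conjugates of these pairs are dense in
$SL(2,\C)^2$, and we have just seen that $\tr W$ is not constant. Write
$$\tr W(X,Y)-2=t^m\big(g(\l,\kappa)+t\,h(\l,\kappa,t)\big),$$
with $m\ge0$, $0\ne g\in\Z[\l^{\pm1},\kappa^{\pm1}]$ and
$h\in\Z[\l^{\pm1},\kappa^{\pm1},t]$.

Suppose that $m$ is odd. Choose real $\l,\kappa$ with $g(\l,\kappa)\ne0$, and
take $M=\left(\begin{smallmatrix}1&t\\1&1+t\end{smallmatrix}\right)$ with $t$
real. Then $X,Y\in SL(2,\R)$, and $\tr W(X,Y)-2$ changes sign at $t=0$.

Suppose instead that $m$ is even. Choose $\l,\kappa$ on the unit circle with
$g(\l,\kappa)\ne0$. If
$M=\left(\begin{smallmatrix}\cos\phi&-\sin\phi\\
\sin\phi&\cos\phi\end{smallmatrix}\right)$,
then $t=-\sin^2\phi$ and $X,Y\in SU(2)$, so $\tr W(X,Y)-2$ is real and
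non-positive. Dividing by $t^m$ and letting $\phi\to0$, we find that
$g(\l,\kappa)$ is a negative real number. Now take
$M=\left(\begin{smallmatrix}\cosh\phi&\sinh\phi\\
\sinh\phi&\cosh\phi\end{smallmatrix}\right)$,
so that $t=\sinh^2\phi$. Then $X$ and $Y$ lie in $SU(1,1)$, which is conjugate
in $SL(2,\C)$ to $SL(2,\R)$. The trace of $W(X,Y)$ is therefore real, and it is
less than $2$ for small $\phi\ne0$.
\eop

Theorems \ref{main} and \ref{converse} combine to give the following.

\begin{cor}
For a subset $S$ of $PSL(2,\R)$, the following are equivalent:
\begin{enumerate}
\item $S$ contains all the values of some non-trivial word;
\item $S$ contains all the values of some non-power in two variables;
\item $S$ contains the identity, all hyperbolic elements, and all elliptic
elements of angle less than some positive number.
\end{enumerate}
In particular, an element of $PSL(2,\R)$ is a value of every non-power if and
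only if it is trivial or hyperbolic.
\end{cor}

\section{Variation: non-archimedean local fields}\label{local}

Let $K$ be a non-archimedean local field of characteristic other than $2$, with
absolute value $|\cdot|$, valuation ring $\mathcal{O}$ and uniformiser
$\varpi$. The residue characteristic may be $2$. We use two standard facts
about trees.
\begin{itemize}
\item An element $A\in SL(2,K)$ fixes a vertex of the Bruhat--Tits tree if and
only if $|\tr A|\le1$. Otherwise it is {\em hyperbolic}: it translates along an
axis, through a distance that depends only on $|\tr A|$
\cite[Chapter II]{Serre}.
\item Suppose that the axes of two hyperbolic isometries of a tree are
disjoint, or meet in a segment shorter than both translation lengths. Then the
two isometries freely generate a free group, which acts freely on the tree
\cite[\S2]{CM}.
\end{itemize}

\begin{thm}\label{second}
For each $\e>0$ there is a subgroup $H$ of $F$, free of rank $2$, such that
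every homomorphism $\rho:F\to SL(2,K)$ satisfies one of the following:
\begin{enumerate}
\item $|\tr\rho(h)-2|<\e$ for all $h\in H$;
\item $\rho(h)$ is hyperbolic for all non-trivial $h\in H$.
\end{enumerate}
\end{thm}

\pf
We may assume that $\e\le|2|$. Choose $k$ with $|\varpi^k|<\e$, and put
$J=\varpi^k\mathcal{O}$. Let $n$ be a multiple of the order of the finite group
$SL(2,\mathcal{O}/J)$, large enough that $|\varpi|^{n-1}\le|2|$. If
$A\in SL(2,K)$ has trace $t$, then:
\begin{itemize}
\item[(a)] if $|t|\le1$, then $s_n(t)\in J$ and $\tr A^n\in2+J$, so that
$|\tr A^n|=|2|$;
\item[(b)] if $|t|>1$, then $|s_n(t)|=|t|^{n-1}\ge1/|2|$ and
$|\tr A^n|=|t|^n>1$.
\end{itemize}
Indeed, $s_n(t)$ and $\tr A^n$ are monic integer polynomials in $t$, of degrees
$n-1$ and $n$, which gives (b). For (a) we may take
$A=\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$. Then
$A^n\equiv I$ modulo $J$, and by (\ref{CH}) the lower left entry of $A^n$ is
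$s_n(t)$.

Put $\sigma=\pi_n\nu$. By Lemma \ref{moves}, $\sigma$ takes a balanced pair
with coordinates $(P,Q,R)$ to one with coordinates $(P',Q',R')$, where
$$Q'=zP,\qquad R'=zQ,\qquad z=s_n(2-R)^2R.$$
If $|R|\le1$, then $|P'|=|4|$ by (a). If $|R|>1$, then $|P'|>1$ and
$|z|>1/|4|$ by (b).

Call a balanced pair {\em integral} if its three coordinates lie in
$\mathcal{O}$. The formulae show that $\sigma$ preserves integrality. We claim
that, whenever the image pair is not integral,
\begin{equation}\label{shift}
|P|\ge|4|\ \Rightarrow\ |Q'|>1,\qquad
|Q|>1\ \Rightarrow\ |R'|>1,\qquad
|R|>1\ \Rightarrow\ |P'|>1.
\end{equation}
If $|R|>1$, all three implications follow from the previous paragraph. Suppose
that $|R|\le1$. The original pair is not integral and $P+Q+R=4$, so $|P|=|Q|$.
Hence $|Q'|=|R'|$. Since $P'\in\mathcal{O}$ and the image pair is not integral,
both $|Q'|$ and $|R'|$ exceed $1$. This proves the claim.

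Now define $(a,b)=\pi_n\sigma^4\mu(x,y)$ and $H=\<a,b\>$. By Lemma \ref{free},
$H$ is free on $a,b$. Given $\rho$, put $A=\rho(a)$ and $B=\rho(b)$, and for
$0\le i\le4$ let $(P_i,Q_i,R_i)$ be the coordinates of
$\sigma^i\mu(\rho(x),\rho(y))$.

Suppose that the pair with $i=4$ is integral. By (a) and Lemma \ref{moves}, the
traces of $A$, $B$ and $AB$ all lie in $2+J$. For any word $W\in F$, the
polynomial $\tau_W$ has integer coefficients and $\tau_W(2,2,2)=\tr I=2$. So
$\tr W(A,B)\in2+J$, and the first alternative holds.

Otherwise none of the five pairs is integral. We have $|P_i|\ge|4|$ for
$i\ge1$. By (\ref{shift}) we obtain in turn $|Q_i|>1$ for $i\ge2$, then
$|R_i|>1$ for $i\ge3$, and then $|P_4|>1$. By (b) and Lemma \ref{moves}, all
three coordinates of $(A,B)$ have absolute value greater than $1$. Thus $A$,
$B$, $AB$ and $AB^{-1}$ are hyperbolic, and $A$ and $B$ have the same
translation length $\ell$. If their axes shared a segment of length $\ell$,
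then $A$ and one of $B^{\pm1}$ would both carry one end of this segment to the
other. One of $AB^{\mp1}$ would then have a fixed point, which is not the case.
Hence $A,B$ freely generate a group acting freely on the tree, and the second
alternative holds.
\eop

\begin{cor}
For every non-archimedean local field $K$ of characteristic other than $2$,
there is a non-power whose word map on $PSL(2,K)$ is not surjective.
\end{cor}

\pf
Take $\e=|2|$ in Theorem \ref{second}, and let $a,b$ be as in its proof. The
word $[a,b]$ is a non-power by Lemma \ref{free}. Neither alternative allows it
a value of trace $0$, so it omits the image of
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
\eop

\end{document}
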